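\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rema}[thm]{Remark}

\begin{document}

\title[A positive formula for Schubert problems in special position]
{A positive formula for Schubert problems\\ with flags in special position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schubert problems whose reference flags are not in general position.
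In arbitrary Lie type, we prove that the isolated reduced solutions depend on the flags through a Poisson map,
and deduce that the leading exponents of their Deodhar coordinates are linearly independent.
In type $A$, for relative positions given by band matrices, this yields a positive determinantal formula for the number of such solutions.
As an application, for two flags in ladder position, the generically reduced components of an intersection of two Schubert cells have disjoint supports in the Schubert basis.
We do not obtain a rule for the quantum product, nor do we show that our formula is in $\#\mathrm{P}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be either $GL_n(\bC)$ or a simply-connected simple algebraic group over $\bC$, with opposite Borel subgroups $B, B^-$, maximal torus $T = B \cap B^-$, and Weyl group $W$.
The main combinatorial problem about the flag manifold $X = G/B$ is to describe, without cancellations, the Schubert structure constants of its cohomology, $K$-theory, and their quantum versions.
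Kouno, Lenart, Naito, and Sagaki \cite{KLNS} did this for multiplication by divisor classes in the equivariant quantum $K$-rings of several partial flag manifolds.
The signs of all the structure constants of these rings, for every $G/P$, have since been determined by Buch, Chaput, Mihalcea, and Perrin \cite{BCMP}.
For ordinary cohomology in type $A$, Hodges and Yin \cite{HY} gave a counting rule which places the structure constants in $\#\mathrm{P}$.
Their rule sorts the solutions of a generic Schubert problem by labels built from Deodhar parameters; the weight of a label is both a determinant and a ramification index.

The goal that motivated this work is a rule of the same strength for the quantum product. We have not reached it.
What we prove is a partial result of a different kind, in which the assumption that the flags are in general position is removed.
For flags in special position, as they occur in degeneration arguments such as \cite{Vakil}, an intersection of Schubert cells can have several components of different dimensions, and its isolated points are no longer counted by a product in cohomology.

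In this paper, we consider two open Richardson varieties $R, R' \subset X$, and the intersection $R \cap g^{-1}R'$ for $g$ general in a Poisson subvariety of $G$, for instance in any double Bruhat cell.
We expand each isolated reduced point of this intersection as a series in the coordinates of $g$.
Theorem~\ref{thm:indep} states that the leading exponents of its Deodhar coordinates, taken on $R$ and $R'$ together, are linearly independent.
For $G = GL_n$ and $g$ a general band matrix, we deduce that these points form a single monodromy orbit, and we count them by a sum of absolute values of determinants (Theorem~\ref{thm:count}).
This computes the Schubert expansions of the generically reduced components of an intersection of two Schubert cells whose flags are in ladder position, and shows that no Schubert class occurs in two of them (Corollary~\ref{cor:two}).

We now explain the relation with earlier work.
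The idea of counting solutions through Deodhar parameters and ramification indices is due to \cite{HY}.
For flags in general position, Theorem~\ref{thm:count} is weaker than the rule given there, since we do not verify our labels in polynomial time (see Remark~\ref{rem:limits}).
Counting preimages by lattice indices is standard in tropical geometry \cite{ST}.
Our contribution is the treatment of special position. It rests on Weinstein's description of Poisson maps by coisotropic graphs \cite{Wei}, which requires neither a transitive group action nor a proper intersection.

\section{Background}

For $u \le w$ in $W$, we set $X_w^\circ := BwB/B$ and $X^u_\circ := B^-uB/B$.
The open Richardson variety $R_{u,w} := X^u_\circ \cap X_w^\circ$ is smooth and irreducible, of dimension $\ell(w) - \ell(u)$.
For a simple root $\alpha_i$, let $y_i(t) \in B^-$ be the root subgroup of $-\alpha_i$, and let $\dot{s}_i \in G$ be a representative of $s_i$.

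\subsection{The standard Poisson structure}

Choose root vectors $e_\alpha$ with $(e_\alpha, e_{-\alpha}) = 1$ for an invariant form, and set $r := \sum_{\alpha > 0} e_\alpha \wedge e_{-\alpha}$.
The standard Poisson structure on $G$ is $\pi_G := r^R - r^L$, where $r^R$ and $r^L$ are the right- and left-invariant bivector fields defined by $r$.
Its image $\pi_X$ on $X$ is the bivector field generated by $r$ through the action of $G$.
Functions $f_1, \ldots, f_l$ are called \emph{log-canonical} if all the ratios $\{f_a, f_b\}/(f_a f_b)$ are constant.
We use the following known facts.

\begin{enumerate}
\item[(P1)] The action map $G \times X \to X$ is Poisson.
\item[(P2)] Each double Bruhat cell is a Poisson subvariety of $G$, and its factorization parameters are log-canonical \cite{KZ}.
In particular, this applies to $\{ y_i(t) h \mid t \in \bC^*, \ h \in T\}$, with $t$ and the characters of $h$ as coordinates.
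\item[(P3)] The varieties $R_{u,w}$ are the $T$-orbits of the symplectic leaves of $X$ \cite{GY}.
Thus $R_{u,w}$ is a Poisson subvariety, and each of its tangent spaces is spanned by Hamiltonian vectors and vectors tangent to the $T$-orbit.
\end{enumerate}
For $G = GL_n$, the bracket of two matrix entries is
\begin{equation}\label{eq:entries}
\{g_{ij}, g_{kl}\} = \bigl(\sgn(k-i) + \sgn(l-j)\bigr)\, g_{il}\, g_{kj}.
\end{equation}

\subsection{Deodhar coordinates}

We recall the parametrization of the open Deodhar component \cite{Deo} due to Marsh and Rietsch \cite{MR}.
It is an open embedding $\theta_{u,w} : (\bC^*)^{\ell(w)-\ell(u)} \to R_{u,w}$, defined recursively.
The image of $\theta_{e,e}$ is the base point. If $w \ne e$, we choose $i$ with $s_i w < w$, and set
\begin{enumerate}
\item[(a)] $\theta_{u,w}(t, t') := y_i(t)\, \theta_{u, s_i w}(t')$ if $u \le s_i w$;
\item[(b)] $\theta_{u,w}(t') := \dot{s}_i\, \theta_{s_i u, s_i w}(t')$ otherwise.
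\end{enumerate}
We fix these choices, and call the resulting coordinates the \emph{Deodhar coordinates}. They are eigenfunctions for $T$.

\begin{lem}\label{lem:chart}
The Deodhar coordinates on $R_{u,w}$ are log-canonical.
Moreover, a Laurent monomial in them which is $T$-invariant and Poisson-commutes with all of them is equal to $1$.
\end{lem}

\begin{proof}
We use induction on $\ell(w)$. In case (a), the map $(y_i(t)h, x) \mapsto y_i(t)hx$ is Poisson by (P1).
It pulls the Deodhar coordinates of $R_{u,w}$ back to Laurent monomials in $t$, the characters of $h$, and the Deodhar coordinates of $x \in R_{u,s_iw}$.
Hence the first assertion follows from (P2) and the induction hypothesis.

In case (b), let $\xi$ and $\eta$ be the vector fields on $X$ generated by $e_{\alpha_i}$ and $e_{-\alpha_i}$.
Conjugation by $\dot{s}_i$ changes the sign of one summand of $r$ and permutes the others, so that
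$(\dot{s}_i)_* \pi_X = \pi_X - 2\, \xi \wedge \eta$.
Let $Y$ be the closure of $R_{u,w}$; it is also the closure of $\dot{s}_i R_{s_iu,s_iw}$.
By (P3), both $\pi_X$ and $(\dot{s}_i)_* \pi_X$ are tangent to $Y$, and hence so is $\xi \wedge \eta$.
Suppose that $\xi \wedge \eta$ does not vanish identically on $Y$. Then $\xi$ and $\eta$ are both tangent to $Y$, which gives $\dot{s}_i^{-1} Y = Y$.
This is impossible, since $R_{u,w}$ and $R_{s_iu,s_iw}$ are disjoint and therefore have different closures.
Thus $\dot{s}_i$ restricts to a Poisson map from $R_{s_iu,s_iw}$ to $Y$, and the first assertion follows.

A monomial as in the second assertion has zero differential by (P3). This proves the lemma.
\end{proof}

\subsection{Series expansions}\label{sec:hahn}

Fix a total order on the group $\bQ^m$.
Let $\cH$ be the field of formal sums $f = \sum_{a \in \bQ^m} c_a z^a$, with $c_a \in \bC$, whose support contains no infinite increasing sequence.
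We write $\deg f$ for the largest exponent of $f \ne 0$; its negative is a valuation, and we refer to $\deg$ itself as a valuation.
The field $\cH$ is algebraically closed \cite{Mac}, and contains $\bC(z) = \bC(z_1, \ldots, z_m)$.
The derivations $D_i := z_i\, \partial/\partial z_i$ act on $\cH$ term by term, and we have
\begin{equation}\label{eq:logder}
D_i f / f = (\deg f)_i + O,
\end{equation}
where $O$ stands for a series all of whose exponents are negative.

Let $F$ be a finite extension of $\bC(z)$.
Every extension $\nu$ of $\deg$ to $F$ is induced by a $\bC(z)$-embedding $F \to \cH$.
The residue field is $\bC$, which is algebraically closed of characteristic zero. Hence the fundamental equality \cite[Section~3.3]{EP} reads
\begin{equation}\label{eq:fund}
[F : \bC(z)] = \sum_\nu\, [\nu(F^*) : \bZ^m].
\end{equation}

\section{Independence of the leading exponents}

\begin{dfn}
An \emph{admissible family} is a smooth, irreducible, locally closed Poisson subvariety $\cB \subset G$ which is stable under $T \times T$, together with the following data:
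\begin{enumerate}
\item algebraically independent $(T \times T)$-eigenfunctions $z_1, \ldots, z_m$ generating $\bC(\cB)$;
\item a total order on the group $\bQ^m$ for which $\{z_i, z_j\}/(z_i z_j) = \omega_{ij} + O$, with $\omega_{ij} \in \bC$.
\end{enumerate}
\end{dfn}

By (P2), every double Bruhat cell is an admissible family, for any order.
In particular, the cells $B \cap B^- y B^-$, $y \in W$, allow two of the reference flags to be in an arbitrary relative position.

Fix an admissible family $\cB$ and open Richardson varieties $R, R'$.
Let $t_1, \ldots, t_l$ be the Deodhar coordinates of $R$ followed by those of $R'$, so that $l = \dim R + \dim R'$.
Consider the scheme
\[
Z := \{ (g, x, x') \in \cB \times R \times R' \mid x' = gx \},
\]
whose fiber over $g \in \cB$ is $R \cap g^{-1} R'$.
An isolated reduced point of this fiber is called a \emph{simple solution}.
An irreducible component $Z_0$ of $Z$ is called \emph{simple} if the morphism $Z \to \cB$ is \'etale at its generic point.
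For general $g$, the simple solutions are exactly the points over $g$ on the simple components.
We make no assumption on the other components of $Z$.

\begin{thm}\label{thm:indep}
Let $Z_0$ be a simple component of $Z$.
\begin{enumerate}
\item The projection $Z_0 \to R \times R'$ is dominant.
\item For every $\bC(z)$-embedding $\bC(Z_0) \to \cH$, the exponents $\deg t_1, \ldots, \deg t_l \in \bQ^m$ are linearly independent.
\end{enumerate}
\end{thm}

\begin{proof}
Equip $G \times X \times X$ with the Poisson structure $(\pi_G, \pi_X, -\pi_X)$, and $R \times R'$ with $\pi := (\pi_X, -\pi_X)$.
By (P1), the graph of the action is coisotropic \cite{Wei}; that is, its ideal sheaf is closed under the bracket.
Restriction to the Poisson subvariety $\cB \times R \times R'$ preserves brackets.
Therefore, the ideal sheaf of $Z$ in this subvariety is also closed under the bracket.

In an analytic neighborhood of a general point of $Z_0$, the scheme $Z$ is the graph of a holomorphic map $\psi$ from an open subset of $\cB$ to $R \times R'$.
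For local functions $f, h$ on $R \times R'$, the functions $f - \psi^* f$ and $h - \psi^* h$ lie in the ideal of $Z$.
Their bracket is $\{f,h\}_\pi + \{\psi^* f, \psi^* h\}_{\cB}$, and it vanishes on $Z$. Thus
\begin{equation}\label{eq:poisson}
\{\psi^* f, \psi^* h\}_{\cB} = -\psi^* \{f, h\}_\pi.
\end{equation}
It follows that the image of $d\psi$ contains all Hamiltonian vectors of $R \times R'$.
Also, $T \times T$ acts on $Z$ by $(h,h') \cdot (g,x,x') = (h' g h^{-1}, hx, h'x')$, and it preserves $Z_0$ because it is connected.
Hence the image of $d\psi$ contains the vectors tangent to the $(T \times T)$-orbit.
By (P3), $d\psi$ is surjective, which proves (1).

By (1), the $t_a$ are nonzero elements of $\bC(Z_0)$. We regard them as elements of $\cH$, and set $\tau_a := \deg t_a$.
Derivations extend uniquely to algebraic extensions. So the bracket on $\bC(Z_0)$ which extends that of $\bC(\cB)$ is given by
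\[
\frac{\{f,h\}}{fh} = \sum_{i,j} \frac{\{z_i,z_j\}}{z_i z_j} \cdot \frac{D_i f}{f} \cdot \frac{D_j h}{h}.
\]
By \eqref{eq:logder}, the right-hand side is $\omega(\deg f, \deg h) + O$, where $\omega$ is the bilinear form with matrix $(\omega_{ij})$.
On the other hand, Lemma~\ref{lem:chart} gives $\{t_a, t_b\}_\pi = \Omega_{ab}\, t_a t_b$ with constants $\Omega_{ab}$.
Comparing constant terms in \eqref{eq:poisson}, we obtain
\begin{equation}\label{eq:isom}
\omega(\tau_a, \tau_b) = -\Omega_{ab} \qquad (1 \le a, b \le l).
\end{equation}
Similarly, the Lie algebra of $T \times T$ acts on $\bC(Z_0)$ by constant linear combinations of the $D_i$.
Hence, by \eqref{eq:logder}, the weight of $t_a$ is $\sum_i (\tau_a)_i \wt(z_i)$.

Now suppose that $\sum_a c_a \tau_a = 0$ with $c_a \in \bZ$.
The monomial $\prod_a t_a^{c_a}$ then has weight zero, and by \eqref{eq:isom} it commutes with every $t_b$ for the bracket $\pi$.
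The same holds for its factor on $R$ and its factor on $R'$ separately.
By Lemma~\ref{lem:chart}, all the $c_a$ are zero. This proves the theorem.
\end{proof}

\section{A positive formula in type $A$}

In this section, $G = GL_n$, and $B$ is the subgroup of upper triangular matrices.

\subsection{Band matrices}

A \emph{band} is a set $\cD = \{ (i,j) \mid a_i \le j \le b_i \} \subset [n] \times [n]$, where the sequences $(a_i)$ and $(b_i)$ are weakly increasing and $a_i \le i \le b_i$.
Let $M_\cD$ be the variety of invertible matrices whose entries outside $\cD$ are zero.
We denote by $\ve_e$, $e \in \cD$, the standard basis of $\bQ^\cD$.
We list $\cD$ row by row, from top to bottom and from left to right, and declare a vector to be positive if its first nonzero coordinate is positive.

\begin{lem}\label{lem:band}
With the coordinates $g_e$, $e \in \cD$, and this order, $M_\cD$ is an admissible family.
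\end{lem}

\begin{proof}
The bracket \eqref{eq:entries} can be nonzero only if $(k,l)$ is weakly southeast or weakly northwest of $(i,j)$.
In either case, one of $(i,l)$ and $(k,j)$ is weakly northeast of $(i,j)$, and the other is weakly southwest of it.
So if $(i,j) \notin \cD$, then one of these two positions is not in $\cD$. Thus $M_\cD$ is a Poisson subvariety.

Two entries in the same row or column are log-canonical.
If $i < k$ and $j < l$, then $\{g_{ij}, g_{kl}\}/(g_{ij} g_{kl})$ is zero or equals $2 g_{il} g_{kj}/(g_{ij} g_{kl})$.
The exponent of the latter is negative, since its first nonzero coordinate is $-1$, at $(i,j)$. This proves the lemma.
\end{proof}

\subsection{The formula}

Let $N_\cD(R,R')$ be the number of simple solutions for general $g \in M_\cD$.
Write the Deodhar parametrizations of $R$ and $R'$ as $P(t)B$ and $P'(t)B$, where $P(t)$ and $P'(t)$ are the products of matrices $y_i(t_a)$ and $\dot{s}_i$ given by (a) and (b).
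Set $K := \bC(t_1, \ldots, t_l)$, and
\[
L := \{ g \in K^\cD \mid P'(t)^{-1} g\, P(t) \text{ is upper triangular} \}.
\]
This is a $K$-linear subspace of $K^\cD$.
A subset $S \subset \cD$ is called a \emph{basis} if the $g_f$, $f \in S$, are coordinates on $L$. In this case, on $L$ we have
\begin{equation}\label{eq:cramer}
g_e = \sum_{f \in S} c^S_{ef}\, g_f \qquad (e \in \cD \setminus S)
\end{equation}
with $c^S_{ef} \in K$.

For linearly independent $\tau = (\tau_1, \ldots, \tau_l)$ in $\bQ^\cD$, let $\deg_\tau$ be the valuation on $K$ which assigns to a polynomial the largest value of $\sum_a c_a \tau_a$ over its monomials $t^c$.

\begin{dfn}
Assume that $\dim L = |\cD| - l$.
A linearly independent tuple $\tau$ is a \emph{label} if there is a basis $S$ such that
\begin{equation}\label{eq:label}
\max_{f \in S} \bigl( \deg_\tau c^S_{ef} + \ve_f \bigr) = \ve_e \qquad \text{for all } e \in \cD \setminus S.
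\end{equation}
For each such $e$, choose $f(e)$ attaining the maximum, and write $\deg_\tau c^S_{e,f(e)} = \sum_a A_{ea} \tau_a$ with $A_{ea} \in \bZ$.
The \emph{weight} of $\tau$ is $m(\tau) := |\det A|$, where $A$ is the $l \times l$ matrix $(A_{ea})$.
\end{dfn}

The proof below shows that $f(e)$ is unique, and that $m(\tau)$ is a positive integer which does not depend on $S$.

\begin{thm}\label{thm:count}
Let $\cD$ be a band, and let $R, R'$ be open Richardson varieties.
\begin{enumerate}
\item The scheme $Z$ has at most one simple component.
\item If $\dim L \ne |\cD| - l$, then $N_\cD(R,R') = 0$.
\item If $\dim L = |\cD| - l$, then there are finitely many labels, and
\[
N_\cD(R,R') = \sum_{\tau} m(\tau).
\]
\end{enumerate}
\end{thm}

\begin{exa}
Let $n = 3$, $R = R_{e, s_1 s_2}$, and $R' = R_{s_2, s_2 s_1}$, and let $M_\cD$ consist of the invertible tridiagonal matrices.
We have $P = y_1(t_1) y_2(t_2)$ and $P' = \dot{s}_2 y_1(t_3)$, where $\dot{s}_2$ sends the second basis vector to the third.
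The space $L$ has dimension $4 = 7 - 3$. For the basis $S = \{11, 12, 22, 33\}$, equations \eqref{eq:cramer} are
\[
g_{21} = -t_1 g_{22}, \qquad g_{23} = -t_2^{-1} g_{22}, \qquad g_{32} = t_3 t_1^{-1} g_{11} + t_3 g_{12}.
\]
The first two give $\tau_1 = \ve_{21} - \ve_{22}$ and $\tau_2 = \ve_{22} - \ve_{23}$.
Since $\ve_{11} - \tau_1 > \ve_{12}$, the first summand leads in the third equation, and $\tau_3 = \ve_{32} - \ve_{11} + \tau_1$.
This label has weight $1$, in agreement with the fact that the equations determine $t_1, t_2, t_3$ uniquely.
\end{exa}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The fiber of $Z$ over the generic point of $R \times R'$ is the open subset of $L$ consisting of invertible matrices; it is reduced, and irreducible or empty.
By Lemma~\ref{lem:band} and Theorem~\ref{thm:indep}\,(1), a simple component must be the closure of this fiber.
This proves (1). Since a simple component has dimension $|\cD|$, it also proves (2).

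Assume now that $\dim L = |\cD| - l$, and let $F$ be the function field of $L$ over $K$.
We have $F = \bC(t, g_f \mid f \in S)$ for every basis $S$, and $F$ has transcendence degree $|\cD|$ over $\bC$.
If the elements $g_e \in F$, $e \in \cD$, are algebraically dependent, then there is no simple component.
If they are independent, then the closure of the fiber above is generically reduced and generically finite over $M_\cD$.
It is therefore simple, and $N_\cD(R,R') = [F : \bC(g)]$.

\emph{Step} 1: \emph{each label defines an extension of $\deg$}.
Let $\tau$ be a label, with $S$ as in \eqref{eq:label}.
By \eqref{eq:label}, the $|\cD|$ vectors $\tau_1, \ldots, \tau_l$ and $\ve_f$, $f \in S$, span $\bQ^\cD$, and hence form a basis of it.
Let $\nu$ be the monomial valuation on $F = \bC(t, g_f \mid f \in S)$ for which these vectors are the degrees of the generators.
The nonzero summands in \eqref{eq:cramer} have distinct degrees, so $f(e)$ is unique, and $\nu(g_e) = \ve_e$ for all $e \in \cD$.
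Thus the $g_e$ are algebraically independent, and $\nu$ extends the valuation $\deg$ of $\bC(g)$.
In particular, there are no labels if the $g_e$ are dependent, and (3) holds in that case.

The value group of $\nu$ is freely generated by the $\tau_a$ and the $\ve_f$, $f \in S$.
It contains $\bZ^\cD$, and so it equals $\bZ^\cD + \sum_a \bZ \tau_a$.
Since $\ve_e = \ve_{f(e)} + \sum_a A_{ea} \tau_a$ for $e \notin S$, the index of $\bZ^\cD$ in this group is $|\det A|$.
Hence $m(\tau)$ is positive and independent of $S$.

\emph{Step} 2: \emph{each extension comes from a label, and is determined by it}.
Assume that the $g_e$ are independent, and let $\nu$ be an extension of $\deg$ to $F$.
By Theorem~\ref{thm:indep}\,(2), the vectors $\tau_a := \nu(t_a)$ are linearly independent. Therefore $\nu$ restricts to $\deg_\tau$ on $K$.
Let $p_S \in K$ be the Pl\"ucker coordinates of $L$. Among the bases $S$ maximizing
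\[
\deg_\tau p_S - \sum_{f \in S} \ve_f,
\]
take the first one in a fixed ordering of the subsets of $\cD$; this choice depends only on $\tau$.
By Cramer's rule, $c^S_{ef} = \pm p_{(S \setminus \{f\}) \cup \{e\}} / p_S$.
The maximality of $S$ thus gives $\deg_\tau c^S_{ef} + \ve_f \le \ve_e$ for all $e \notin S$ and $f \in S$.
Conversely, applying $\nu$ to \eqref{eq:cramer}, we see that $\ve_e \le \max_f (\deg_\tau c^S_{ef} + \ve_f)$.
Hence \eqref{eq:label} holds, and $\tau$ is a label.
As in Step~1, the degrees of the generators $t_a$ and $g_f$, $f \in S$, are linearly independent.
So $\nu$ is the monomial valuation with these degrees, and it is determined by $\tau$.

Steps 1 and 2 give a bijection between the labels and the extensions of $\deg$ to $F$, under which $m(\tau)$ is the ramification index.
Assertion (3) now follows from \eqref{eq:fund}. This completes the proof.
\end{proof}

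\subsection{Two flags in ladder position}

Let $\cD$ be a band with $a_i = i$ for all $i$, so that $M_\cD \subset B$.
The variety $\{ h \in GL_n \mid h_{ij} = 0 \text{ for } j > b_i \}$ is irreducible and stable under $B^- \times B^-$.
It therefore contains a dense double coset. Fix $h$ in this double coset; we say that the flags fixed by $B^-$ and $h^{-1} B^- h$ are in \emph{ladder position}.
For $u, v \in W$, consider the scheme
\[
V := X^u_\circ \cap h^{-1} X^v_\circ.
\]
For an irreducible component $C$ of $V$, let $c_w(C)$ be the intersection number of $\overline{C}$ with $\overline{X_w^\circ}$ if their dimensions are complementary, and zero otherwise.
These are the coefficients of $[\overline{C}]$ in the Schubert basis.

\begin{cor}\label{cor:two}
For each $w \in W$, at most one generically reduced component $C$ of $V$ satisfies $c_w(C) \ne 0$.
Such a component exists if and only if $w \ge u, v$ and $N_\cD(R_{u,w}, R_{v,w}) \ne 0$.
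In this case, $c_w(C) = N_\cD(R_{u,w}, R_{v,w})$, which is given by Theorem~\textup{\ref{thm:count}\,(3)}.
\end{cor}

\begin{proof}
Let $k \in G$ be general, and apply Kleiman's theorem \cite{Kle} to $V \cap k X_w^\circ$.
Components of $V$ of dimension less than $\operatorname{codim} X_w^\circ$ contribute no points, and those of larger dimension contribute no isolated points.
A component $C$ of complementary dimension contributes $c_w(C)$ points, which avoid any given proper closed subset of $C$.
If $V$ is generically reduced along $C$, then these points are reduced.
Otherwise, the tangent space of $V$ at each of them has dimension greater than $\dim C$, so that they are not reduced.
Hence the number of isolated reduced points is $\sum_C c_w(C)$, where $C$ runs over the generically reduced components.

We may replace $k$ with the element $b \in B^-$ in a factorization $k \in bB$.
Write $hb = b'g$ with $b' \in B^-$ and $g \in B$. Then $g \in M_\cD$, and as $b$ and the factorization vary, $g$ fills a dense subset of $M_\cD$.
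Translation by $b^{-1}$ identifies $V \cap k X_w^\circ$ with
\[
X^u_\circ \cap g^{-1} X^v_\circ \cap X_w^\circ = R_{u,w} \cap g^{-1} R_{v,w},
\]
which is empty unless $w \ge u, v$. If $w \ge u, v$, we obtain $\sum_C c_w(C) = N_\cD(R_{u,w}, R_{v,w})$.

Finally, the stabilizer $H := B^- \cap h^{-1} B^- h$ of the pair of flags is connected, and so it preserves each component $C$.
Thus $G \times^H C$ is a closed subfamily of $G \times^H V \to G/H$.
Its pull-back to a dense open subset of $M_\cD$ cuts out a closed subset $Z_C$ of the part of $Z$ over that open subset.
These subsets cover that part of $Z$, and a simple solution over a general $g$ lies in exactly one of them.
By Theorem~\ref{thm:count}\,(1), all these solutions lie on one irreducible component of $Z$, and hence in a single $Z_C$.
This proves the corollary.
\end{proof}

\begin{rema}\label{rem:limits}
The entries of $P(t)$ and $P'(t)^{-1}$ have degree at most one in each $t_a$, and $L$ is cut out by $\binom{n}{2}$ equations.
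Hence $|A_{ea}| \le \binom{n}{2}$, and a label, which is recovered from $S$, the indices $f(e)$, and $A$, has a description of size polynomial in $n$.
Checking \eqref{eq:label}, however, requires the leading monomials of the Pl\"ucker coordinates of $L$, and we have no polynomial-time algorithm for finding them.
For this reason, Theorem~\ref{thm:count} is a positive formula, but not a proof of membership in $\#\mathrm{P}$.
We also have no analog of Theorem~\ref{thm:indep} for general three-point Gromov--Witten invariants.
\end{rema}

\end{document}
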